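# Separation of time-scales in arbitrary structured populations: two lineages determine the genealogy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scaling limits of neutral populations with any finite number of demes and seed banks. The demes, the migration rates and the coalescence rates may all vary freely along the sequence. For samples drawn from the stationary law, we prove that the genealogy converges to Kingman's coalescent if and only if the coalescence time of two lineages becomes exponential. This holds exactly when migration mixes, in a weak sense, faster than lineages coalesce. No reversibility, symmetry or bound on the rates is assumed.

The result is part of a general limit theory. Convergence for two lineages implies convergence of every sample and of the allele frequencies. Every sequence of populations has a convergent subsequence, and no limit has multiple mergers at positive times. When migration has finitely many slow classes, the only limits are structured coalescents with rates in $[0,\infty]$ and their dual jump-diffusions.

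## 1 Overview and main results

Seed banks and geographical subdivision enter neutral population genetics in the same way. Ancestral lines move between compartments, and two of them can merge only while they share one. If the rates have different orders of magnitude, a simpler model appears after a change of time-scale.

Fast exchange between compartments leads to Kingman's coalescent [Not93, KKL01, NK02]. Exchange on the time-scale of genetic drift leads to the seed bank coalescent [BGKW16] and its extensions [Jia23]; see [BK20] for a survey. For slow exchange, Blath, Buzzoni, González Casanova and Wilke Berenguer [BBGW19] found a limit in which active lines merge instantly and the active allele frequency becomes a jump process. Each of these results treats a given structure in a given regime. We ask which limits can occur at all, and what must be verified to obtain them.

**Definition 1.1 (Structured coalescent).** A *population* $(E,Q,\pi,\alpha)$ consists of a finite set $E$ of demes, a conservative $Q$-matrix on $E$, a strictly positive stationary distribution $\pi$, and rates $\alpha:E\to[0,\infty]$.

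Its *$k$-coalescent* is a process $(\Pi_t)$ of partitions of $\{1,\dots,k\}$, started from singletons, in which each block $B$ occupies a deme $\xi^B_t$. Blocks migrate independently according to $Q$. Each pair of blocks in deme $x$ merges at rate $\alpha(x)$, and at once if $\alpha(x)=\infty$. Unless stated otherwise, the initial demes are independent with law $\pi$. We write $\tau$ for the coalescence time when $k=2$.

**Definition 1.2 (Frequency process).** Let $\chi\in[0,1]^E$. If $\alpha(x)<\infty$, then $X_0(x)=\chi(x)$ and
$$dX_t(x)=QX_t(x)\,dt+\sqrt{\alpha(x)X_t(x)(1-X_t(x))}\,dW_t(x),$$
with independent Brownian motions $W(x)$. If $\alpha(x)=\infty$, then $X(x)$ starts from an independent Bernoulli variable with mean $\chi(x)$ and flips between $0$ and $1$ at rate $|QX_t(x)|$. We put $\bar X_t=\sum_x\pi(x)X_t(x)$.

The two processes satisfy the moment duality
$$\mathbb E\Big[\prod_{i=1}^kX_t(x_i)\Big]=\mathbb E_{x_1,\dots,x_k}\Big[\prod_{B\in\Pi_t}\chi(\xi^B_t)\Big],\qquad t>0.\tag{1.1}$$
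For finite rates this is classical [Shi80]. The same generator computation covers infinite rates: a monomial is affine in a coordinate $X(x)\in\{0,1\}$, so the flips act on it as the drift $QX(x)$.

A deme with $\alpha(x)=0$ is a seed bank, and $\alpha\equiv\infty$ gives the voter model. We consider sequences $(E_n,Q_n,\pi_n,\alpha_n)$ and absorb any change of time-scale into the rates. The regime of [BBGW19] is $E=\{a,d\}$, $Q(a,d)=1$, $Q(d,a)=K$ and $\alpha=(1/c,0)$, with $c\to0$.

One and two lineages are described by the semigroups
$$P_t=e^{tQ},\qquad T_tF(x,y)=\mathbb E_{x,y}\big[F(\xi_t,\xi'_t);\,\tau>t\big].$$
Throughout, $\|\cdot\|_1$ is the $L^1$-norm for the appropriate power of the stationary distribution. Finite dimensional distributions (f.d.d.) are taken at positive times.

There are two general approaches to such limits. Möhle's lemma [Möh98,  MN16], on which [BBGW19] builds, is applied to the transition matrix of the whole sample. It needs a fixed state space and a splitting into a fast and a slow part.

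The second approach allows the number of demes to grow. Cox [Cox89] obtained Kingman's coalescent on tori, and Aldous and Fill [AF02, Chapter 14] asked for a general theorem. Oliveira [Oli13] proved one for transitive reversible walks whose mixing time is much shorter than their meeting time, and for other walks under additional bounds. Chen, Choi and Cox [CCC16] characterized convergence of voter densities to the Wright–Fisher diffusion by a condition on their quadratic variation. They verified it under a mixing time assumption and, for reversible walks, under a spectral gap assumption with a logarithmic correction. These mixing assumptions are sufficient but not necessary. Our first result gives necessary and sufficient conditions.

**Theorem 1.3.** *For any sequence of populations, the following are equivalent.*

1. *$\tau_n$ converges in law to an exponential variable with mean $1$.*
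2. *For every $k$, the $k$-coalescent converges in f.d.d. to Kingman's coalescent.*
3. *Whenever $\pi_n(\chi_n)\to u$, the process $\bar X^n$ converges in Skorohod space to the Wright–Fisher diffusion $dZ=\sqrt{Z(1-Z)}\,dW$, $Z_0=u$.*
4. *$\mathbb P(\tau_n>1)\to e^{-1}$, and for every $t>0$,*
$$\sup_{|f|\le1}\big\|P^n_tf-\pi_n(f)\big\|_1\to0.\tag{1.2}$$

Thus a coalescent effective population size in the sense of [SKKLN05] exists precisely when the pair coalescence time is asymptotically exponential, and a separation of time-scales is necessary for this. Condition (1.2) is much weaker than a bound on the mixing time. For example, it tolerates a seed bank of vanishing stationary mass with arbitrarily long dormancy.

For a voter model with irreducible reversible migration and relaxation time $t_{\rm rel}$, the Aldous–Brown inequality [AF02, Proposition 3.23] gives $|\mathbb P(\tau>t)-e^{-t/\mathbb E\tau}|\le t_{\rm rel}/\mathbb E\tau$. So $t_{\rm rel}=o(\mathbb E\tau)$ alone implies all four statements in the time unit $\mathbb E\tau$.

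For unstructured populations, convergence to Kingman's coalescent requires a separate condition that excludes triple mergers [MS01]. Here no such condition appears, because structure cannot create multiple mergers.

**Theorem 1.4.** *For every $k$ there is a constant $C_k$ such that, for every population and all $\delta,\varepsilon>0$,*
$$\mathbb P\big(\text{the $k$-coalescent has two mergers in }[\delta,\infty)\text{ at most $\varepsilon$ apart}\big)\le C_k(\varepsilon/\delta)^{1/5}.$$

In particular, every limiting genealogy has only binary, non-simultaneous mergers at positive times. Time zero must be excluded, as the limit in [BBGW19] shows.

To describe the remaining limits, we observe the demes through a coarse-graining. The following is a version of strong convergence on varying spaces [KS03].

**Definition 1.5.** Let $\mathbb T$ be the positive reals or the positive rationals. Let $S$ be a compact metric space, and let $\phi_n:E_n\to S$ be maps such that $\pi_n\circ\phi_n^{-1}$ converges weakly to a law $\pi$.

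Uniformly bounded functions $F_n$ on $E_n^j$ *converge* to $F\in L^\infty(\pi^{\otimes j})$ if for every $\eta>0$ there is $H\in C(S^j)$ with
$$\|F-H\|_1<\eta\quad\text{and}\quad\limsup_n\|F_n-H\circ\phi_n\|_1<\eta.$$

We say that *pairs converge* if $P^n_t(f\circ\phi_n)$ and $T^n_t(F\circ\phi_n)$ converge for all $t\in\mathbb T$, $f\in C(S)$ and $F\in C(S^2)$. The limits are denoted by $P_tf$ and $T_tF$.

**Theorem 1.6.**

*(a) Suppose that pairs converge. Then every $k$-coalescent, with demes mapped by $\phi_n$, converges in f.d.d. at times in $\mathbb T$. The limit depends only on $(S,\pi,P,T)$. Convergence also holds if the initial demes have a convergent density with respect to $\pi_n^{\otimes k}$.*

*(b) Suppose in addition that $P^n_t\chi_n$ converges for every $t\in\mathbb T$. Then the averages $\sum_x\pi_n(x)f(\phi_n(x))X^n_t(x)$, for $f\in C(S)$ and $t\in\mathbb T$, converge jointly in law. The limit depends only on $(S,\pi,P,T)$ and the limits of $P^n_t\chi_n$.*

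*(c) Every sequence of populations has a subsequence along which pairs converge at rational times, for suitable $S$ and $\phi_n$. One can also arrange that a prescribed uniformly bounded sequence $f_n:E_n\to\mathbb R$ converges.*

For finite $S$ we identify all limits. Call the sets $\phi_n^{-1}(i)$ *classes*, and let $\bar f(i)$ be the $\pi_n$-average of $f$ over class $i$.

**Theorem 1.7.** *Let $S$ be finite and $\pi_n(\phi_n^{-1}(i))\to\pi(i)>0$ for all $i$. Suppose there is a conservative $Q$-matrix $G$ on $S$ such that, for every $t>0$,*
$$\sup_{|f|\le1}\big\|P^n_tf-(e^{tG}\bar f)\circ\phi_n\big\|_1\to0.\tag{1.3}$$
*Then every subsequence has a further subsequence, and rates $\alpha\in[0,\infty]^S$, along which the following hold.*

*(a) For every $k$ and any initial classes, the $k$-coalescent converges in f.d.d. to that of $(S,G,\pi,\alpha)$.*

*(b) If the class averages of $\chi_n$ converge to $\chi$, then the class averages of $X^n$ converge in f.d.d. to the frequency process of $(S,G,\pi,\alpha)$ with initial profile $\chi$.*

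*The rates are given by*
$$\alpha(j)=-\lim_{t\downarrow0}\frac1t\log\lim_n\mathbb P\big(\tau_n>t\mid\text{both lines start in class }j\big).\tag{1.4}$$
*In particular, the whole sequence converges if these conditional probabilities do.*

Hypothesis (1.3) concerns a single lineage. Nothing is assumed about the rates $\alpha_n$ or the number of demes in a class. In the limit each class is a seed bank, a Wright–Fisher deme, or a deme that jumps between $0$ and $1$. The limit in [BBGW19] is the case $S=\{a,d\}$, $\alpha=(\infty,0)$.

**Remark 1.8 (Method and scope).** We cut time into short windows and show that two pairs rarely interact in the same window. This type of argument appears in [Oli13]. The new point is a bound that holds for all populations, obtained from the triangle case of Finner's inequality [Fin92]. Our compactness argument is modelled on graph limits [LS06]. The weighting by escape probabilities in Section 2.4 comes from potential theory, as in [FS89]. The passage to frequencies by duality follows the idea of [BBGW19].

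We consider neutral models and samples of fixed size. We do not treat the time until lines from all demes have merged, which is studied in [Oli13] and can be dominated by rarely visited seed banks.

## 2 Scaling limits for structured coalescents

We use the following construction. Let $\xi^1,\dots,\xi^k$ be independent $Q$-chains. Given these paths, each pair $\{i,j\}$ has *encounters* at the points of an independent Poisson process with intensity $\alpha(\xi^i_t)\mathbf 1\{\xi^i_t=\xi^j_t\}\,dt$. Let $\tau_{ij}$ be the first encounter. Each block follows the path of its least element, its *leader*, and two blocks merge when their leaders have an encounter.

The leaders at time $s$ have had no encounter with each other up to time $s$. Since the rates do not depend on block sizes, the restriction to a subsample is again a structured coalescent. Hence two lines started in $x,y$ have merged by time $t$ with probability $h_t(x,y):=1-T_t1(x,y)$, whatever other lines are present.

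It suffices to treat finite rates. Indeed, replace $\alpha$ by $\alpha\wedge M$ and couple these systems by thinning. As $M\to\infty$, each joint visit to a deme with $\alpha=\infty$ produces an encounter after a time tending to zero. For a fixed population, the merger times therefore converge, and the transition probabilities converge uniformly for $t$ in compact subsets of $(0,\infty)$. So Theorem 1.4 follows from the finite case. In all other statements about transition probabilities we may replace $\alpha_n$ by $\alpha_n\wedge M_n$ with $M_n$ large.

Put $a(t)=\mathbb P(\tau\le t)$, and extend the stationary pair to negative times. Then $a(t+s)-a(t)$ is the probability of an encounter in $(0,s]$ and none in $(-t,0]$. This decreases in $t$, so $a$ is concave and
$$a(t+s)-a(t)\le s/t.\tag{2.1}$$
Let $D_t=P_t^{\otimes2}-T_t$. Decomposing at the last encounter gives
$$D_tF(x,y)=\int_0^t\sum_zP_s(x,z)P_s(y,z)\,\alpha(z)\,T_{t-s}F(z,z)\,ds.\tag{2.2}$$
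In particular, $D_tF(x,y)$ is symmetric in $x,y$ for every $F$.

### 2.1 From two lineages to any sample – a strategy

A state of the $k$-coalescent is a pair $(\Pi,x)$ with $x\in E^\Pi$. Let $R_t$ be its semigroup. Norms and convergence of functions of the state are understood separately for each $\Pi$. We approximate $R_t$ using $P$ and $T$ alone, in three steps.

- **i)** At positive times, a short window rarely contains encounters of two different pairs.
- **ii)** Near time zero, the mergers are almost determined by the initial demes.
- **iii)** These facts yield a product formula whose error does not depend on the population.

**Step i)** The basic estimate does not need stationarity.

**Lemma 2.1.** *Start three lines independently from arbitrary laws. Let $s\ge0$, $\varepsilon>0$ and $\beta=\max_{i<j}\mathbb P(s<\tau_{ij}\le s+2\varepsilon)$. The probability that all three $\tau_{ij}$ exceed $s$, and that at least two of them are at most $s+\varepsilon$, is at most $7\beta^{6/5}$.*

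*Proof.* Fix $\eta\in(0,1]$. Let $B_{ij}$ be the event that $\tau_{ij}>s$ and that some $t\in[s,s+\varepsilon]$ satisfies
$$t=\tau_{ij},\qquad\text{or}\qquad t<\tau_{ij}\ \text{ and }\ h_\varepsilon(\xi^i_t,\xi^j_t)\ge\eta.$$
At the first such $t$, the conditional probability of $s<\tau_{ij}\le s+2\varepsilon$ is at least $\eta$. Hence $\mathbb P(B_{ij})\le\beta/\eta$.

Given the paths, the three events are independent, with probabilities $g_{ij}(\xi^i,\xi^j)\in[0,1]$. Two applications of Cauchy–Schwarz give
$$\mathbb P(B_{12}\cap B_{13}\cap B_{23})=\mathbb E[g_{12}g_{13}g_{23}]\le\prod_{i<j}\mathbb E[g_{ij}^2]^{1/2}\le(\beta/\eta)^{3/2}.$$

On the event in the lemma, the first encounter occurs at a time $\sigma\in(s,s+\varepsilon]$, say $\sigma=\tau_{12}$. Then $\xi^1_\sigma=\xi^2_\sigma$. If $h_\varepsilon(\xi^1_\sigma,\xi^3_\sigma)\ge\eta$, all three events $B_{ij}$ therefore occur. Otherwise, by the strong Markov property, a second pair has an encounter within time $\varepsilon$ with conditional probability at most $2\eta$.

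Summing over the three choices of the first pair gives the bound $(\beta/\eta)^{3/2}+6\eta\beta$. Take $\eta=\beta^{1/5}$. ∎

Let $\mathcal E(s,\varepsilon)$ be the event that two different pairs among the leaders at time $s$ have an encounter in $(s,s+\varepsilon]$. Overlapping pairs are covered by Lemma 2.1, and disjoint pairs are independent. By (2.1), for a stationary start,
$$\mathbb P(\mathcal E(s,\varepsilon))\le C_k(\varepsilon/s)^{6/5}.\tag{2.3}$$
Here and below, $C_k$ depends only on $k$ and may change from line to line.

*Proof of Theorem 1.4.* We may assume $\varepsilon\le\delta/2$. Two mergers as in the statement imply $\mathcal E(s,2\varepsilon)$ for some $s=\delta+(j-1)\varepsilon$ with $j\ge0$. Sum (2.3) over $j$. ∎

**Step ii)** Let $\Pi'$ be equal to or coarser than $\Pi$. We regard $F(\Pi',\cdot)$ as a function $F^{\Pi'}$ on $E^\Pi$, by giving each block of $\Pi'$ the coordinate of the block of $\Pi$ that contains its leader. Put
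$$w_{\Pi'}(x)=\prod_{\text{joined}}h_\delta(x_B,x_{B'})\prod_{\text{not joined}}\big(1-h_\delta(x_B,x_{B'})\big),$$
where the products run over pairs of blocks of $\Pi$, according to whether they are joined in $\Pi'$. Writing $P^\otimes_\delta$ for the action of $P_\delta$ on every coordinate, define
$$\hat R_\delta F(\Pi,x)=\sum_{\Pi'}w_{\Pi'}(x)\,P_\delta^{\otimes}F^{\Pi'}(x).$$

**Lemma 2.2.** *If $0\le F\le1$, then $\|R_\delta F-\hat R_\delta F\|_1\le C_k\big(a(2\delta)-a(\delta)\big)$.*

*Proof.* Write $h=h_\delta$. Let $h^*(x,y)$ be the probability of an encounter in $(-\delta,0]$, given that the stationary pair is in $(x,y)$ at time $0$. By the Markov property, both $h(1-h^*)$ and $h^*(1-h)$ have integral $a(2\delta)-a(\delta)$. Their sum dominates $h(1-h)$, so
$$\|\min(h,1-h)\|_1\le4\big(a(2\delta)-a(\delta)\big).$$

Let $r(x)$ be the sum of $\min(h,1-h)(x_B,x_{B'})$ over all pairs of blocks. With probability at least $1-r(x)$, the pairs that have merged by time $\delta$ are exactly those with $h>1/2$.

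If $r(x)<1$, these pairs therefore define a partition $\Pi^*$. Moreover, $w_{\Pi^*}\ge1-r$ and $\sum_{\Pi'}w_{\Pi'}\le1$. So both $R_\delta F$ and $\hat R_\delta F$ are within $r$ of $P^\otimes_\delta F^{\Pi^*}$. Hence $|R_\delta F-\hat R_\delta F|\le2r$, and this bound is trivial if $r\ge1$. ∎

**Step iii)** Let $\Pi_{BB'}$ arise from $\Pi$ by merging $B$ and $B'$. Let $D^{BB'}_\varepsilon$ act as $D_\varepsilon$ on these two coordinates and as $P_\varepsilon$ on the others. Define
$$\tilde R_\varepsilon F(\Pi,\cdot)=P^\otimes_\varepsilon F^\Pi+\sum_{\{B,B'\}}D^{BB'}_\varepsilon\big(F^{\Pi_{BB'}}-F^\Pi\big).$$
This operator need not be a contraction, so we truncate after each step. For $0\le F\le1$, put
$$F^{(0)}=F,\qquad F^{(j+1)}=0\vee\big(\tilde R_\varepsilon F^{(j)}\wedge1\big).$$

**Proposition 2.3.** *Let $t=\delta+m\varepsilon$ with $\varepsilon\le\delta$. For every population,*
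$$\big\|R_tF-\hat R_\delta F^{(m)}\big\|_1\le C_k\Big(a(2\delta)-a(\delta)+(\varepsilon/\delta)^{1/5}\Big).$$

*Proof.* Let $N_{BB'}$ indicate an encounter of the leaders of $B$ and $B'$ in $(0,\varepsilon]$. Then $\tilde R_\varepsilon F$ is the expectation of
$$F^\Pi+\sum_{\{B,B'\}} N_{BB'}\big(F^{\Pi_{BB'}}-F^\Pi\big),$$
evaluated at the endpoints of the independent paths. If at most one indicator equals $1$, this is the value of $F$ at the true state at time $\varepsilon$.

Let $e(\Pi,x)$ be the probability that at least two indicators equal $1$. Since $R_\varepsilon F^{(j)}$ takes values in $[0,1]$, truncation can only reduce the error. Thus
$$|F^{(j+1)}-R_\varepsilon F^{(j)}|\le C_k\,e.$$
Telescoping gives
$$|R_\delta F^{(m)}-R_tF|\le C_k\sum_{j<m}R_{\delta+j\varepsilon}\,e.$$
The integral of $R_se$ is $\mathbb P(\mathcal E(s,\varepsilon))$ for a sample of size $|\Pi|$. By (2.3), the sum has norm at most $C_k(\varepsilon/\delta)^{1/5}$. Finally, apply Lemma 2.2 to $F^{(m)}$. ∎

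*Proof of Theorem 1.6(a).* The following facts are immediate from Definition 1.5. Convergent sequences are closed under sums, products and Lipschitz maps, and their integrals converge. A bounded sequence converges if it can be approximated arbitrarily well, in $\limsup_n\|\cdot\|_1$, by convergent sequences.

The operators $P^n_t$ and $T^n_t$ are contractions of $L^1$ and $L^\infty$. Their limits therefore extend to contraction semigroups, and $F_n\to F$ implies $T^n_tF_n\to T_tF$, and likewise for $P$. The same holds for tensor products of these operators and the identity, because sums of products of continuous functions are dense.

Let $F_n\to F$ with $0\le F_n\le1$. Fix $\delta<t$ in $\mathbb T$, and put $\varepsilon=(t-\delta)/m$. By the facts above, $\hat R^n_\delta F_n^{(m)}$ converges to the same expression formed from $F$, $P$ and $T$. Also, $a_n$ converges on $\mathbb T$ to a monotone function $a$, and $a(2\delta)-a(\delta)\to0$ as $\delta\downarrow0$. Proposition 2.3 now shows that
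$$R^n_tF_n\ \to\ R_tF:=\lim_{\delta\downarrow0}\lim_{m\to\infty}\hat R_\delta F^{(m)},\tag{2.4}$$
where the inner limit may be replaced by any choice $m=m(\delta)$ with $\delta m\to\infty$. The right-hand side depends only on $F$ and $(S,\pi,P,T)$.

By the Markov property, an expectation of a product of continuous functions at finitely many times is obtained by alternately multiplying and applying $R^n$, and then integrating against the initial density. It therefore converges. ∎

All the error bounds above hold pointwise in any extra variables on which $F$ depends. So (2.4) remains true when such variables are carried along unchanged.

### 2.2 Compactness

**Lemma 2.4.** *Let $|F|\le1$, $t>0$ and $r\in\mathbb N$. There are functions $u_l,v_l$ on $E$, bounded by $r$, such that*
$$\Big\|D_tF-\sum_{l=1}^ru_l\otimes v_l\Big\|_1\le r^{-1/2}.$$

*Proof.* Regard $D_tF$ as the kernel of a symmetric operator on $L^2(\pi)$. By (2.2) and $|T_{t-s}F|\le T_{t-s}1$, the kernels $h_t\pm D_tF$ are positive semidefinite. The eigenvalues of $D_tF$ therefore satisfy
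$$\sum|\lambda|\le\sum_x\pi(x)h_t(x,x)\le1.$$
Fewer than $r$ of them exceed $1/r$ in modulus. Their normalized eigenfunctions are bounded by $1/|\lambda|\le r$, since the kernel is bounded by $1$. The remaining eigenvalues contribute a kernel whose squared $L^2$-norm is at most $1/r$. ∎

*Proof of Theorem 1.6(c).* Consider uniformly bounded sequences $u=(u_n)$ of functions $u_n:E_n\to\mathbb R$. By countable iteration, we obtain a countable family $\mathcal U$ of such sequences with these properties:

- It contains $1$ and $(f_n)$, and it is closed under products.
- It is closed under $u\mapsto(P^n_tu_n)$ for rational $t$.
- It contains the factors given by Lemma 2.4, after scaling, for $D^n_t(u_n\otimes v_n)$, for all $u,v\in\mathcal U$, rational $t$ and $r\in\mathbb N$.

Let $S$ be a product of compact intervals indexed by $\mathcal U$, and put $\phi_n(x)=(u_n(x))_{u\in\mathcal U}$. Pass to a subsequence along which $\pi_n\circ\phi_n^{-1}$ converges weakly.

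Each $u\in\mathcal U$ is a coordinate function composed with $\phi_n$, so it converges. In particular, $P^n_tu_n$ converges. By Lemma 2.4, $D^n_t(u_n\otimes v_n)$ converges, and hence so does $T^n_t(u_n\otimes v_n)$.

Every monomial in the coordinates, composed with $\phi_n$, belongs to $\mathcal U$. The Stone–Weierstrass theorem completes the proof. ∎

### 2.3 Finitely many slow classes

*Proof of Theorem 1.7(a) and (1.4).* Let $G_2$ generate two independent $G$-chains. For $z,z'\in S^2$, let $\bar T^n_t(z,z')$ be the probability that two lines started in the classes $z$ are unmerged and in the classes $z'$ at time $t$.

**Pairs converge along a subsequence.** Let $|F|\le1$ and $0<u<t$. Ignoring the encounters in the first or the last $u$ units of time, and using (2.1), gives
$$\|T_tF-P_u^{\otimes2}T_{t-u}F\|_1\le\frac u{t-u},\qquad\|T_tF-T_{t-u}P_u^{\otimes2}F\|_1\le\frac u{t-u}.$$

Choose a subsequence along which $\bar T^n_t$ converges for rational $t$. By the second bound and (1.3), it converges for all $t>0$, and the limit $\bar T_t$ is continuous on $(0,\infty)$.

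Applying (1.3) in each coordinate shows that $P_u^{\otimes2}$ maps any bounded sequence, up to $o(1)$ in $L^1$, to functions of the classes. By the first bound with $u\downarrow0$, the same is true of $T^n_t$. Thus pairs converge, with $P_t=e^{tG}$ and $T_t=\bar T_t$.

**Identification of $T$.** Entrywise, $0\le T_t\le e^{tG_2}$. As $t\downarrow0$, the off-diagonal entries vanish and the row sums are monotone. So $T_{0+}$ exists and is a diagonal idempotent matrix, that is, the indicator of a set $U\subset S^2$. The entries of $T_t$ vanish outside $U\times U$, and on $U\times U$ we have $T_t=e^{tL}$ for some matrix $L$. We compare $L$ with $G_2$ through $D_t=e^{tG_2}-T_t$.

Let $i\ne j$. By the symmetry in (2.2),
$$D_t\big((i,j),(i,j)\big)=D_t\big((j,i),(i,j)\big)\le e^{tG_2}\big((j,i),(i,j)\big)=O(t^2).$$
So $(i,j)\in U$, and $L$ and $G_2$ have the same diagonal entry at $(i,j)$.

Next let $z=(i,j)$ and $z'=(i',j)$ lie in $U$, with $i'\ne i$. We claim that $D_t(z,z')=o(t)$. If neither $i$ nor $i'$ equals $j$, the same symmetry gives $O(t^2)$.

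Otherwise $(j,j)\in U$. Start three lines in the classes $i,j,j$. All three pairs of classes lie in $U$, so Lemma 2.1 applies with $s=0$, $\varepsilon=t$ and $\limsup_n\beta=O(t)$. Let $B$ be the event that the first path is in class $i'$ at time $t$. Given that path, $\tau_{12}$ and $\tau_{13}$ are independent and identically distributed. By Cauchy–Schwarz,
$$\mathbb P(B,\ \tau_{12}\le t)^2\le\mathbb P(B)\,\mathbb P(\tau_{12}\le t,\ \tau_{13}\le t).$$
As $n\to\infty$, the right-hand side becomes $O(t)\cdot O(t^{6/5})$. This proves the claim.

Changes of the second coordinate are treated in the same way, and changes of both coordinates have probability $O(t^2)$. Hence $L$ is the restriction of $G_2$ to $U$, minus a constant $\alpha(j)\ge0$ in the diagonal entry at each $(j,j)\in U$. Put $\alpha(j)=\infty$ if $(j,j)\notin U$. Then $T$ is the two-lineage semigroup of $(S,G,\pi,\alpha)$, and (1.4) follows by differentiating at $t=0$.

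The constant sequence $(S,G,\pi,\alpha)$ has the same limit $(P,T)$ as our subsequence. By Theorem 1.6(a), it has the same limiting genealogy. ∎

### 2.4 Exponential coalescence times

We now show that an exponential coalescence time forces mixing. The main step is that a merger in a short interval cannot be predicted from finitely much information about each of the two paths.

**Lemma 2.5.** *Let $\xi,\xi'$ be independent stationary paths. Partition the path space into finitely many cells, each of probability at least $p$. Let $\mathcal G$ and $\mathcal G'$ be generated by the cells containing $\xi$ and $\xi'$. For $\varepsilon,\eta>0$ and $\ell\in\mathbb N$,*
$$\mathbb E\big[\mathbb P(\tau\le\varepsilon\mid\mathcal G\vee\mathcal G')^2\big]\le2\eta\,a(\varepsilon)+\frac C{\eta^2}\left(\frac{\sqrt{a(\varepsilon/\ell)}}p+\sqrt{a(\varepsilon)\big(\ell\,a(\varepsilon/\ell)-a(\varepsilon)\big)}\right),$$
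*where $C$ is an absolute constant.*

*Proof.* Give an encounter at time $s\le\varepsilon$ in deme $z$ the weight $T_{\varepsilon-s}1(z,z)$. This is the conditional probability that it is the last encounter in $(0,\varepsilon]$. Let $A_s$ be the total weight up to time $s$, and put $A=A_\varepsilon$.

**Size of $A$.** From any stopping time onwards, the conditional mean of the remaining weight is the probability of a further encounter, so it is at most $1$. The jumps of $A_s$ are at most $1$. Repeated use of Markov's inequality gives $\mathbb P(A>1+3j)\le2^{-j}a(\varepsilon)$. Hence
$$\mathbb EA^2+\mathbb EA^4\le Ca(\varepsilon).$$
Decomposing at the last encounter also gives
$$\mathbb P(\tau\le\varepsilon,\ A\le\eta)=\mathbb E\sum_{s\le\varepsilon}\Delta A_s\,\mathbf 1\{A_s\le\eta\}\le\eta\,a(\varepsilon).$$
Now $\mathbf 1\{\tau\le\varepsilon\}\le A/\eta+\mathbf 1\{\tau\le\varepsilon,\,A\le\eta\}$. So the left-hand side in the lemma is at most $2v/\eta^2+2\eta\,a(\varepsilon)$, where
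$$v=\mathbb E\big[\mathbb E[A\mid\mathcal G\vee\mathcal G']^2\big].$$

**Three second moments.** On $[0,\varepsilon]\times E$, let $m$ be the measure with density $\alpha(z)T_{\varepsilon-s}1(z,z)$. For $\omega=(s,z)$, put $Y_\omega=\mathbf 1\{\xi_s=z\}$, and define $Y'_\omega$ from $\xi'$. Then $\mathbb E[A\mid\xi,\xi']=\int Y_\omega Y'_\omega\,m(d\omega)$. Put
$$\Gamma(\omega,\tilde\omega)=\mathbb E[Y_\omega Y_{\tilde\omega}],\qquad\hat\Gamma(\omega,\tilde\omega)=\mathbb E\big[\mathbb E[Y_\omega\mid\mathcal G]\,\mathbb E[Y_{\tilde\omega}\mid\mathcal G]\big].$$

The paths are independent. So the conditional expectations of $A$ given $\mathcal G\vee\mathcal G'$, given $\xi$ and $\mathcal G'$, and given both paths have second moments $\iint\hat\Gamma^2$, $\iint\Gamma\hat\Gamma$ and $\iint\Gamma^2$, respectively. All integrals are with respect to $m\otimes m$. By Jensen's inequality,
$$v=\iint\hat\Gamma^2\le\iint\Gamma\hat\Gamma\le\iint\Gamma^2\le\mathbb EA^2\le C.$$

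Split $(0,\varepsilon]$ into $\ell$ equal intervals. Call $\omega,\tilde\omega$ *near* if their times lie in the same interval, and *far* otherwise. Applying Cauchy–Schwarz to $\iint\Gamma\hat\Gamma$ on each of the two regions gives
$$v\le C\Big(\iint_{\rm near}\hat\Gamma^2\Big)^{1/2}+v^{1/2}\Big(\iint_{\rm far}\Gamma^2\Big)^{1/2}.$$
Consequently,
$$v\le C\Big(\iint_{\rm near}\hat\Gamma^2\Big)^{1/2}+\iint_{\rm far}\Gamma^2.\tag{2.5}$$

**The two terms in (2.5).** Let $A^{(i)}$ be the weight in the $i$-th interval. Its mean is the probability that the last encounter lies there, which is at most $a(\varepsilon/\ell)$. Each atom of $\mathcal G\vee\mathcal G'$ has probability at least $p^2$. Therefore
$$\iint_{\rm near}\hat\Gamma^2=\sum_i\mathbb E\big[\mathbb E[A^{(i)}\mid\mathcal G\vee\mathcal G']^2\big]\le\frac{a(\varepsilon/\ell)}{p^2}\,\mathbb EA\le\frac{a(\varepsilon/\ell)}{p^2}.$$

Let $N$ be the number of intervals that contain an encounter. Then
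$$\mathbb P(N\ge2)\le\mathbb EN-\mathbb P(N\ge1)=\ell\,a(\varepsilon/\ell)-a(\varepsilon).$$
The $A^{(i)}$ are independent given the paths, so
$$\iint_{\rm far}\Gamma^2=\sum_{i\ne j}\mathbb E[A^{(i)}A^{(j)}]\le\mathbb E[A^2;\,N\ge2]\le\big(\mathbb EA^4\;\mathbb P(N\ge2)\big)^{1/2}.$$
Insert both bounds in (2.5). ∎

**Proposition 2.6.** *If $a_n(t)\to1-e^{-t}$ for all $t>0$, then (1.2) holds.*

*Proof.* Fix functions $f_n$ with $|f_n|\le1$. The quantity $\|P^n_tf_n-\pi_n(f_n)\|_1$ decreases in $t$, so we may take $t$ rational. By Theorem 1.6(c), it suffices to consider a subsequence along which pairs converge and $f_n\to f$. We must show that $P_tf$ is constant.

Let $\varepsilon=t/m\le1$. The law of $(\phi_n(\xi_0),\phi_n(\xi_\varepsilon))$ converges weakly to a law $\mu$ on $S^2$. Its marginals equal $\pi$, and its disintegration represents $P_\varepsilon$.

Consider also the joint law of these endpoints for two lines, restricted to $\{\tau_n\le\varepsilon\}$. Since $D^n_\varepsilon$ converges, this law converges weakly. The limit is dominated by $\mu\otimes\mu$, so it has a density $c$ with values in $[0,1]$.

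Partition $S^2$ into finitely many cells of positive $\mu$-measure with $\mu$-null boundaries. Apply Lemma 2.5 to the corresponding events for the endpoints, with $\eta=\varepsilon^{1/6}$. Let $n\to\infty$ and then $\ell\to\infty$, using
$$\ell(1-e^{-\varepsilon/\ell})-(1-e^{-\varepsilon})\le\varepsilon^2/2.$$
We find that the conditional expectation of $c$ given the pair of cells has second moment at most $C\varepsilon^{7/6}$. Refining the partition, martingale convergence yields
$$\int c^2\,d(\mu\otimes\mu)\le C\varepsilon^{7/6}.\tag{2.6}$$

Let $Z_0,\dots,Z_m$ be the stationary chain on $S^2$ with kernel $P_\varepsilon^{\otimes2}$, and let $c_j$ be the value of $c$ on its $j$-th step. Put
$$\Lambda=\prod_{j=1}^m(1-c_j),\qquad V=\sum_{j=1}^mc_j.$$
The semigroup property gives
$$T_tF=\mathbb E[\Lambda F(Z_m)\mid Z_0].\tag{2.7}$$

We have $\mathbb E\Lambda=e^{-t}$ and $\mathbb EV=m(1-e^{-\varepsilon})\le t$. Moreover, $0\le e^{-V}-\Lambda\le\sum_jc_j^2$. By (2.6),
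$$\mathbb E\big[e^{-V}-e^{-t}+e^{-t}(V-t)\big]\le Ct\,\varepsilon^{1/6}.$$
The integrand is nonnegative and is bounded away from zero outside any neighbourhood of $V=t$. So $V\to t$ in probability as $m\to\infty$, and $\mathbb E|\Lambda-e^{-t}|\to0$. By (2.7), $T_t=e^{-t}P_t^{\otimes2}$.

It follows that
$$D_t(f\otimes1)(x,y)=(1-e^{-t})P_tf(x).$$
By (2.2), the left-hand side is symmetric in $x$ and $y$. Hence $P_tf$ is constant. ∎

## 3 Scaling limits for the frequency process

### 3.1 Convergence of moments from duality

*Proof of Theorem 1.6(b).* Fix $t_1<\dots<t_l$ in $\mathbb T$. For finite tuples of demes $x^1,\dots,x^l$, put
$$M_n(x^1,\dots,x^l)=\mathbb E\Big[\prod_{j=1}^l\prod_iX^n_{t_j}(x^j_i)\Big].$$
We show by induction on $l$ that $M_n$ converges.

Let $l=1$ and $t=t_1$. By (1.1), $M_n=R^n_tJ_n$, where $J_n(\Pi,x)=\prod_{B\in\Pi}\chi_n(x_B)$. Ignoring mergers in $(t-u,t]$ and using (2.1) gives
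$$\big\|R^n_tJ_n-R^n_{t-u}(P^n_u)^\otimes J_n\big\|_1\le\binom k2\frac u{t-u}.$$
The function $(P^n_u)^\otimes J_n$ is a product of the convergent functions $P^n_u\chi_n$. Apply (2.4) and let $u\downarrow0$.

For $l>1$, use the Markov property at time $t_{l-1}$ together with (1.1). This expresses $M_n$ as $R^n_{t_l-t_{l-1}}$, acting on the variables $x^l$, applied to a moment function for $l-1$ times. In that function, the locations of the blocks are appended to $x^{l-1}$. Convergence follows from (2.4) with extra variables.

The joint moments of the averages in the theorem are integrals of the functions $M_n$ against continuous functions. They therefore converge, to limits determined by the stated data. The averages are bounded, so they converge jointly in law. ∎

### 3.2 The jump-diffusion and Wright–Fisher limits

*Proof of Theorem 1.7(b).* Take the subsequence from Section 2.3. By (1.3), $P^n_t\chi_n\to e^{tG}\chi$ for all $t>0$. The constant sequence $(S,G,\pi,\alpha)$ with initial profile $\chi$ has the same limiting data. Theorem 1.6(b) identifies the limit of the class averages as its frequency process. ∎

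*Proof of Theorem 1.3.* Statement 1 implies statement 4 by Proposition 2.6.

Assume statement 4. Then (1.3) holds with $S$ a single point. By Theorem 1.7, every subsequential limit is a one-deme population with some rate $\alpha\in[0,\infty]$. Since $\mathbb P(\tau_n>1)\to e^{-1}$, this rate is $1$. This proves statement 2, and it proves convergence in f.d.d. in statement 3. Convergence also holds at time $0$, because $\operatorname{Var}\bar X^n_0\le\mathbb P(\tau_n=0)\to0$.

Since $\pi_n$ is stationary, $\bar X^n$ is a bounded martingale. A theorem of Aldous [Ald89, Proposition 1.2] states that martingales which are uniformly integrable at each time, and whose finite dimensional distributions converge to those of a continuous martingale, converge in Skorohod space. This gives statement 3.

Statement 2 contains statement 1. Finally, assume statement 3 and take $\chi_n\equiv1/2$. By (1.1),
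$$\operatorname{Var}\bar X^n_t=\tfrac14\,\mathbb P(\tau_n\le t).$$
The variance of the Wright–Fisher diffusion started at $1/2$ is $\frac14(1-e^{-t})$, so statement 1 follows. ∎
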